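\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ql}{{\overline{\mathbf Q}_{\ell}}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Aa}{\mathbf{A}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Gg}{\mathbf{G}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcO}{\mathcal{O}}
\DeclareMathOperator{\Der}{D_c^{\mathrm{b}}}
\DeclareMathOperator{\rhom}{\mathcal{H}om}
\DeclareMathOperator{\dual}{D}
\DeclareMathOperator{\GL}{GL}
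\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Quantitative sheaf theory without characteristic cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Sawin's theorem that the complexity of
  $\ell$-adic complexes stays under control when one applies the six
  operations, or takes nearby and vanishing cycles. The central estimate,
  for tensor products, is obtained from a pencil of hyperplanes, the
  degeneration of an automorphism to a projection, and the join of two
  complexes. Characteristic cycles, test sheaves and perverse sheaves do
  not appear. The resulting constant is exponential in the dimension
  instead of factorial, in every characteristic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Riemann Hypothesis over finite fields bounds an exponential sum only
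up to a sum of Betti numbers, and in analytic number theory this factor
must be controlled as the characteristic varies. For varieties and
character sums given by explicit polynomials, one can use the bounds of
Katz~\cite{katz}, which were sharpened by Wan and Zhang~\cite{wz}. For
sheaves produced by a sequence of cohomological operations, the problem
was solved by Sawin in the paper~\cite{qst}, written up by Forey,
Fres\'an and Kowalski. The purpose of the present paper is to give a
simpler proof of its main theorem.

Let $k$ be an algebraically closed field and $\ell$ a prime invertible
in~$k$. The theorem involves two invariants.
\begin{itemize}
\item The complexity $c(A)$ of a complex $A$ on $\Pp^n$ is the largest,
  for $0\leq d\leq n$, of the sums of the Betti numbers of $A$ on a
  general $d$-plane (Definition~\ref{def-c}). A complex on $\Aa^n$ is
  first extended by zero.
\item The complexity $c(f)$ of a morphism $f\colon\Aa^n\to\Aa^m$ is the
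  largest of the sums of the compactly supported Betti numbers of
  $L\cap f^{-1}(L')$, for general linear subspaces $L$ and $L'$ of all
  dimensions (Definition~\ref{def-cu}).
\end{itemize}

\begin{theo}[{Sawin, \cite[Th.\,1.1]{qst}}]\label{th-affine}
  Let $f\colon\Aa^n\to\Aa^m$ be a morphism, let $A,B\in\Der(\Aa^n)$ and
  let $C\in\Der(\Aa^m)$. With effective constants depending only on $n$
  and $m$, one has
  \begin{gather*}
    c(\dual A)\ll c(A),\qquad
    c(A\otimes B),\ c(\rhom(A,B))\ll c(A)c(B),\\
    c(f^*C),\ c(f^!C)\ll c(f)c(C),\qquad
    c(f_!A),\ c(f_*A)\ll c(f)c(A).
  \end{gather*}
  If $S$ is a strictly henselian trait on which $\ell$ is invertible,
  with closed point $\sigma$ and generic point $\eta$, then the nearby
  and vanishing cycles of any $A\in\Der(\Aa^n_S)$ satisfy
  \[
    c(\Psi A)\ll c(A_\eta),\qquad c(\Phi A)\ll c(A_\eta)+c(A_\sigma).
  \]
\end{theo}

We prove this in its general form, for quasi-projective varieties
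(Theorems~\ref{th-six} and~\ref{th-nearby}). As in~\cite{qst}, the
difficulty is concentrated in a single inequality. Throughout, we put
\[
  \kappa_n=48\cdot 32^n.
\]

\begin{theo}\label{th-main}
  For all $A,B\in\Der(\Pp^n)$, one has
  \[
    \sum_{i\in\Zz}\dim\rmH^i(\Pp^n,A\otimes B)\leq\kappa_n\,c(A)c(B).
  \]
\end{theo}

\begin{remark}
  This is \cite[Th.\,5.1]{qst}, for which the constant
  $2^{16}3^{-4}e^{4/13}13^n(n+2)!$ is given in \cite[Th.\,8.1]{qst}. The
  constant $\kappa_n$ is smaller for every $n$. The question of removing
  the factorial growth in positive characteristic is left open in
  \cite[Rem.\,8.2]{qst}.
\end{remark}

Let us compare the two proofs. The original one first bounds the Betti
numbers of $A\otimes g^*B$ for a generic $g\in\GL_{n+1}$. This uses
Saito's characteristic cycle~\cite{saito-cc}, with its positivity for
perverse sheaves, its index formula and its behaviour under pullbacks and
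external products. It also requires a family of test sheaves, constructed
in order to compare characteristic classes with the complexity. A double
induction then moves $g$ to the identity, one eigenvalue at a time.

Our proof has three steps.
\begin{enumerate}
\item For a single complex, the Betti numbers on \emph{any} linear
  subspace are bounded by those on general ones. This follows by placing
  a hyperplane in a pencil.
\item To bound the Betti numbers of $A\otimes g^*B$ for general $g$, we
  let $g$ degenerate to the projection from a point. The limit is the
  same problem on $\Pp^{n-1}$. The vanishing cycles are concentrated at
  the centre of projection, where $A$ is lisse, so their size can be read
  off from the case where $A$ is constant.
\item We form the join of $A$ and $B$, a complex on $\Pp^{2n+1}$. Its
  general linear sections are controlled by (2), and $A\otimes B$ is one
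  of its special linear sections. We conclude by (1).
\end{enumerate}

\begin{remark}
  Beyond the standard formalism of \'etale cohomology, we quote two
  results, both of which also underlie~\cite{qst}. They are Beilinson's
  bound for the dimension of the singular support~\cite{beil}, and the
  fact that an external product is micro-supported on the product of
  micro-supports~\cite{saito-ext}. Neither involves multiplicities or
  Betti numbers. They are stated in Theorem~\ref{th-ss}, and serve only
  to locate the vanishing cycles in step~(2).
\end{remark}

\subsection*{Sources of the ideas}

The closest earlier work is~\cite{qst} itself. The definitions come from
there, as does the plan of treating general translates first. So does the
idea of bounding a special stalk on a curve by the generic stalk and the
global cohomology: Lemma~\ref{lem-line} is a variant of
\cite[Lem.\,5.6]{qst}, with a different proof. Lemma~\ref{lem-general} is
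close to \cite[Lem.\,5.8]{qst}. The deductions of Section~\ref{sec-six}
follow \cite[\S6]{qst}, and are written out so that no result of that
paper is assumed.

Turning an intersection into a linear section of a join is a classical
way to prove B\'ezout's theorem (see \cite[Ex.\,8.4.5]{fulton}), and the
dimension count of Section~\ref{sec-ss} is modelled on
Kleiman's~\cite{kleiman}. In characteristic zero, Euler characteristics
of general linear sections of joins are studied by Aluffi~\cite{aluffi},
and Chern classes of non-characteristic intersections by
Sch\"urmann~\cite{schurmann}. Betti number bounds of another kind, in
terms of rank and wild ramification, are due to Hu and
Teyssier~\cite{ht}.

\subsection*{Outline of the paper}

Section~\ref{sec-ss} contains everything that involves singular supports.
Sections~\ref{sec-linear}, \ref{sec-translates} and~\ref{sec-join} carry
out steps (1), (2) and (3), and so prove Theorem~\ref{th-main}.
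Section~\ref{sec-six} deduces the estimates for the remaining operations.

\subsection*{Notation and conventions}

We write $\Der(X)$ for the bounded derived category of constructible
$\Ql$-sheaves on $X$, and $\dual$ for Verdier duality. All functors are
derived. Tate twists are omitted, and so are restriction functors when
no confusion can arise. A property holds for a \emph{general} point of an
irreducible $k$-variety if it holds for all $k$-points of a dense open
subset. We put $V=k^{n+1}$, and $\Pp^n=\Pp(V)$ is the space of lines
in~$V$.

For a complex $K$ of vector spaces, $b(K)$ is the total dimension of its
cohomology. For $A\in\Der(X)$ and $Z\subset X$ locally closed, we put
\[
  b(Z,A)=b(\RG_c(Z,A)).
\]
In a distinguished triangle, the value of $b$ on any term is at most the
sum of its values on the other two. We use without comment the proper
base change theorem, the projection and K\"unneth formulas, excision, and
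the basic properties of nearby cycles (\cite[Exp.\,XIII]{sga7} and
\cite[Th.\,finitude]{sga4h}).

\section{Singular supports}\label{sec-ss}

In this section we show that, when an automorphism of $\Pp^n$ degenerates
to a general projection, vanishing cycles occur only at the centre of the
projection.

We recall the terminology of \cite[1.2, 1.3]{beil}. Let $h\colon W\to X$
and $f\colon W\to T$ be morphisms of smooth varieties, and let
$C\subset T^*X$ be a closed conical subset. The pair $(h,f)$ is
\emph{$C$-transversal} at $w\in W$ if
\[
  h^*\alpha+f^*\tau\neq0\text{ in }T^*_wW
  \quad\text{for every non-zero }
  (\alpha,\tau)\in C_{h(w)}\times T^*_{f(w)}T.
\]
This is an open condition on $w$. A complex $\mathcal F$ on $X$ is
\emph{micro-supported} on $C$ if $f$ is locally acyclic relative to
$h^*\mathcal F$ whenever $(h,f)$ is $C$-transversal at every point. For
example, a constant sheaf is micro-supported on any $C$ that contains the
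zero section, because smooth morphisms are locally acyclic.

\begin{theo}\label{th-ss}
  Let $\Lambda$ be a finite field of characteristic $\ell$. Let
  $\mathcal F$ and $\mathcal F'$ be bounded constructible complexes of
  $\Lambda$-modules on smooth $k$-varieties $X$ and $X'$.
  \begin{enumerate}
  \item \textup{(Beilinson, \cite[Th.\,1.3]{beil})} The complex
    $\mathcal F$ is micro-supported on a closed conical subset of $T^*X$
    of dimension at most $\dim X$.
  \item \textup{(Saito, \cite[Th.\,2.2\,(1)]{saito-ext})} If $\mathcal F$
    and $\mathcal F'$ are micro-supported on $C$ and $C'$, then
    $\mathcal F\boxtimes\mathcal F'$ is micro-supported on $C\times C'$.
  \end{enumerate}
\end{theo}

For (1), Beilinson's theorem is applied to the underlying complex of
$\Zz/\ell\Zz$-modules. The proof of (2) in~\cite{saito-ext} does not use
characteristic cycles.

Assume $n\geq1$, and let $\mathcal M$ be the irreducible variety of
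endomorphisms of $V$ of rank~$n$. The kernel of $g_0\in\mathcal M$ is a
point $x\in\Pp^n$, and its image is a hyperplane $H\subset\Pp^n$. Up to a
linear isomorphism of the target, the morphism
$g_0\colon\Pp^n-\{x\}\to H$ is the projection from~$x$. Given also
$g_1\in\GL(V)$, put
\[
  g_t=(1-t)g_0+tg_1,\qquad
  W=\{(y,t)\in\Pp^n\times\Aa^1\mid g_ty\neq0\}.
\]
For $B\in\Der(\Pp^n)$, let $B(g_0,g_1)$ be the pullback of $B$ under the
map $(y,t)\mapsto g_ty$ from $W$ to $\Pp^n$, extended by zero to
$\Pp^n\times\Aa^1$. We write $\Phi$ for vanishing cycles at $t=0$, and we
view a complex $A$ on $\Pp^n$ as a complex on $\Pp^n\times\Aa^1$ through
the first projection.

\begin{prop}\label{pr-support}
  Let $A,B\in\Der(\Pp^n)$. For general $g_0\in\mathcal M$ and for all
  $g_1\in\GL(V)$, the complexes $\Phi(A\otimes B(g_0,g_1))$ and
  $\Phi(B(g_0,g_1))$ are supported at the kernel $x$ of~$g_0$.
\end{prop}

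\begin{proof}
  Choose models of $A$ and $B$ over the ring of integers of a finite
  extension of $\mathbf Q_\ell$, with residue field $\Lambda$. By
  Theorem~\ref{th-ss}\,(1), their derived reductions $\bar A$ and
  $\bar B$ are micro-supported on closed conical subsets $C_A$ and $C_B$
  of dimension $n$, which we take to contain the zero section. The
  projectivized cotangent bundle of $\Pp^n$ is
  \[
    F=\{(y,\theta)\in\Pp(V)\times\Pp(V^\vee)\mid\theta(y)=0\}.
  \]
  It has dimension $2n-1$ and is homogeneous under $\GL(V)$. The
  projectivizations $\Sigma_A,\Sigma_B\subset F$ of $C_A$ and $C_B$ have
  dimension at most $n-1$.

  We claim that a general $g\in\mathcal M$ has the following property:
  \begin{equation}\label{eq-transversal}
    \alpha+g^*\beta\neq0\quad\text{for all $y\neq\ker g$ and all non-zero }
    (\alpha,\beta)\in(C_A)_y\times(C_B)_{gy}.
  \end{equation}
  Suppose that it fails for $(y,\alpha,\beta)$. Then $\beta\neq0$, so
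  $\beta$ defines a point $(gy,\theta)$ of $\Sigma_B$, and either
  $\theta g=0$ or $(y,\theta g)\in\Sigma_A$.

  In the first case, $\theta$ is the equation of the image of $g$. This
  does not happen for general $g$, because the projection of $\Sigma_B$
  to $\Pp(V^\vee)$ is a proper closed subset.

  For the second case, let $I$ be the variety of triples $(g,y,\theta)$
  in $\mathcal M\times\Pp(V)\times\Pp(V^\vee)$ with $gy\neq0$,
  $\theta g\neq0$ and $\theta(gy)=0$. Its dimension is at most
  $\dim\mathcal M+2n-1$. The map
  \[
    I\longrightarrow F\times F,\qquad
    (g,y,\theta)\longmapsto\bigl((y,\theta g),(gy,\theta)\bigr)
  \]
  is equivariant under $\GL(V)\times\GL(V)$, where $(s,s')$ sends
  $(g,y,\theta)$ to $(s'gs^{-1},sy,\theta s'^{-1})$. The target is
  homogeneous, so the fibres are all isomorphic, and have dimension at
  most $\dim\mathcal M-(2n-1)$. The inverse image of
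  $\Sigma_A\times\Sigma_B$ therefore has dimension at most
  $\dim\mathcal M-1$, and cannot dominate $\mathcal M$. This proves the
  claim.

  Let $g_0$ satisfy~\eqref{eq-transversal}. On $W$, put
  $h(y,t)=(y,g_ty)$ and $f(y,t)=t$. The fibre $W_0=f^{-1}(0)$ is
  $\Pp^n-\{x\}$. A relation $h^*(\alpha,\beta)+f^*\tau=0$ at a point of
  $W_0$ restricts on $W_0$ to $\alpha+g_0^*\beta=0$. It forces
  $\alpha=\beta=0$, and then $\tau=0$. Thus $(h,f)$ is
  $C_A\times C_B$-transversal on a neighbourhood of $W_0$. By
  Theorem~\ref{th-ss}\,(2), the complexes $h^*(\bar A\boxtimes\bar B)$
  and $h^*(\Lambda\boxtimes\bar B)$ have no vanishing cycles on $W_0$.
  Vanishing cycles are constructible and commute with derived reduction,
  so Nakayama's lemma gives the same conclusion for $h^*(A\boxtimes B)$
  and $h^*(\Ql\boxtimes B)$. These are the restrictions to $W$ of
  $A\otimes B(g_0,g_1)$ and $B(g_0,g_1)$.
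\end{proof}

\section{Complexity and linear sections}\label{sec-linear}

We now define the complexity on projective space and show that it
controls all linear sections. This section is independent of the
previous one.

Let $\Gr_d$ be the Grassmannian of $d$-planes in $\Pp^n$, and let $p$ and
$q$ be the projections from the incidence variety $\{(y,L)\mid y\in L\}$
to $\Pp^n$ and $\Gr_d$. Both are smooth and proper. For
$A\in\Der(\Pp^n)$, the Radon transform $R_d(A)=q_*p^*A$ has stalk
$\RG(L,A)$ at $L$. Let $U_d(A)\subset\Gr_d$ be the dense open subset on
which its cohomology sheaves are lisse.

\begin{defi}[Complexity on projective space]\label{def-c}
  Let $b_d(A)$ be the common value of $b(L,A)$ for $L\in U_d(A)$. The
  \emph{complexity} of $A$ is
  \[
    c(A)=\max_{0\leq d\leq n}b_d(A).
  \]
\end{defi}

Equivalently, $b_d(A)$ is the value of $b$ on the geometric generic stalk
of $R_d(A)$, so this agrees with \cite[Def.\,3.2]{qst}. In this form the
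definition makes sense over any field. The complexity is invariant under
$\GL(V)$ and subadditive in distinguished triangles, and
$b(\Pp^n,A)\leq c(A)$.

\begin{lem}\label{lem-general}
  Let $A\in\Der(\Pp^n)$, and let $P$ be a general $e$-plane, where
  $0\leq e\leq n$. Then $c(A|_P)\leq c(A)$. If $e<n$ and
  $\pi\colon\Pp^n-P\to\Pp^{n-e-1}$ is the projection from $P$, then
  $c(\pi_!A)\leq2c(A)$.
\end{lem}

\begin{proof}
  The variety of complete flags $L_0\subset\dots\subset L_n$ is
  irreducible and maps onto each $\Gr_d$. The flags with $L_d\in U_d(A)$
  for all $d$ thus form a dense open subset, and a general $P$ belongs to
  such a flag. Then $U_d(A)$ meets the irreducible variety of $d$-planes
  contained in $P$ (if $d\leq e$) or containing $P$ (if $d\geq e$), and
  so contains its general member. The first assertion follows.

  The linear subspaces of $\Pp^{n-e-1}$ are the sets $\pi(L-P)$, where
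  $L\supsetneq P$ is linear. For general such $L$, we have
  \[
    b(\pi(L-P),\pi_!A)=b(L-P,A)\leq b(L,A)+b(P,A)\leq2c(A).\qedhere
  \]
\end{proof}

\begin{lem}\label{lem-line}
  Let $K\in\Der(\Pp^1)$, and let $\bar\eta$ be a geometric generic point
  of $\Pp^1$. For every $t\in\Pp^1(k)$, one has
  \[
    b(K_t)\leq b(\Pp^1,K)+2b(K_{\bar\eta}).
  \]
\end{lem}

\begin{proof}
  Write $\mcH^i$ for the cohomology sheaves of $K$, and $r_i$ for their
  generic ranks. The kernel of the specialization map
  $\mcH^i_t\to\mcH^i_{\bar\eta}$ consists of global sections supported
  at~$t$, so
  \[
    \dim\mcH^i_t\leq r_i+\dim\rmH^0(\Pp^1,\mcH^i).
  \]
  Since $\Pp^1$ has cohomological dimension $2$, the hypercohomology
  spectral sequence gives an exact sequence
  \[
    \rmH^i(\Pp^1,K)\longrightarrow\rmH^0(\Pp^1,\mcH^i)
    \longrightarrow\rmH^2(\Pp^1,\mcH^{i-1}).
  \]
  The last group is the space of monodromy coinvariants of
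  $\mcH^{i-1}_{\bar\eta}$, and has dimension at most $r_{i-1}$. Hence
  $\dim\mcH^i_t\leq\dim\rmH^i(\Pp^1,K)+r_i+r_{i-1}$, and we sum over~$i$.
\end{proof}

\begin{prop}\label{pr-special}
  For every $A\in\Der(\Pp^n)$ and every $d$-plane $L\subset\Pp^n$, one
  has
  \[
    b(L,A)\leq2^d\,8^{n-d}\,c(A).
  \]
\end{prop}

\begin{proof}
  Let $H$ be any hyperplane. With the convention $b_{-1}=0$, we first
  prove that
  \begin{equation}\label{eq-pencil}
    b_j(A|_H)\leq b_{j+1}(A)+2b_j(A)+b_{j-1}(A|_H)
    \qquad(0\leq j\leq n-1).
  \end{equation}
  The pairs $Q\subset P$ of linear subspaces of dimensions $j$ and $j+1$
  with $Q\not\subset H$ form an irreducible variety. The four maps that
  send such a pair to $P$, $Q$, $P\cap H$ and $Z=Q\cap H$ dominate the
  corresponding Grassmannians of $\Pp^n$ and of $H$. We may therefore
  choose the pair so that
  \[
    P\in U_{j+1}(A),\quad Q\in U_j(A),\quad
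    P\cap H\in U_j(A|_H),\quad Z\in U_{j-1}(A|_H).
  \]
  If $j=0$, then $Z$ is empty and the last condition is dropped.

  The hyperplanes of $P$ that contain $Z$ form a pencil. Its total space
  $\widetilde P\to\Pp^1$ is the blow-up $\epsilon\colon\widetilde P\to P$
  along $Z$. Let $K$ be the direct image of $\epsilon^*A$ on $\Pp^1$. The
  distinguished triangle $A|_P\to\epsilon_*\epsilon^*A\to A|_Z[-2]$ gives
  \[
    b(\Pp^1,K)\leq b(P,A)+b(Z,A)=b_{j+1}(A)+b_{j-1}(A|_H).
  \]
  The pencil contains $Q$, so its generic member lies in $U_j(A)$, and
  $b(K_{\bar\eta})=b_j(A)$. It also contains $P\cap H$, and at the
  corresponding point $t$ we have $b(K_t)=b_j(A|_H)$. Now
  \eqref{eq-pencil} follows from Lemma~\ref{lem-line}.

  Suppose that $b_j(A)\leq2^j\lambda$ for all $j$. Since
  $2^{j+1}+2\cdot2^j+8\cdot2^{j-1}=8\cdot2^j$, induction on $j$
  in~\eqref{eq-pencil} shows that $b_j(A|_H)\leq2^j\cdot8\lambda$ for
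  all~$j$. Starting from $\lambda=c(A)$, we apply this $n-d$ times, along
  a chain of linear subspaces from $\Pp^n$ down to~$L$.
\end{proof}

\section{General translates}\label{sec-translates}

This section proves the tensor product estimate for two complexes in
general relative position. Put $a_n=3\cdot2^n-2$, so that $a_0=1$ and
$a_n=2a_{n-1}+2$.

\begin{prop}\label{pr-translate}
  Let $A,B\in\Der(\Pp^n)$. For general $g\in\GL(V)$, one has
  \[
    b(\Pp^n,A\otimes g^*B)\leq a_n\,c(A)c(B).
  \]
\end{prop}

\begin{proof}
  We use induction on $n$. For $n=0$ the two sides are equal, so let
  $n\geq1$. The complexes $\RG(\Pp^n,A\otimes g^*B)$ are the stalks of a
  constructible complex on $\GL(V)$, whose cohomology sheaves are lisse
  on a dense open subset $\Omega$. It is enough to prove the inequality
  at one geometric point of~$\Omega$.

  \emph{The limit.} Let $x$ and $H$ denote the kernel and the image of
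  $g_0\in\mathcal M$. For $g_0$ in a dense open subset $\mathcal M'$ of
  $\mathcal M$, the conclusion of Proposition~\ref{pr-support} holds, the
  cohomology sheaves of $A$ are lisse near $x$, and
  Lemma~\ref{lem-general} gives
  \[
    c(g_{0!}A)\leq2c(A),\qquad c(B|_H)\leq c(B),
  \]
  where $g_0$ is viewed as a morphism $\Pp^n-\{x\}\to H$. Take such a
  $g_0$, and let $\gamma$ be a general linear automorphism of its image.
  Then $\gamma g_0$ is still in $\mathcal M'$, and
  \[
    b(\Pp^n-\{x\},A\otimes(\gamma g_0)^*B)
    =b(H,g_{0!}A\otimes\gamma^*(B|_H)).
  \]
  The induction hypothesis applies to the right-hand side. After
  replacing $g_0$ by $\gamma g_0$, we may therefore assume that
  \begin{equation}\label{eq-limit}
    b(\Pp^n-\{x\},A\otimes g_0^*B)\leq2a_{n-1}\,c(A)c(B).
  \end{equation}

  \emph{The vanishing cycles.} Choose $g_1\in\Omega$ and put
  $N=B(g_0,g_1)$. If $\bar\eta$ is a geometric generic point of $\Aa^1$,
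  then $g_{\bar\eta}$ lies in $\Omega$. Let $A'$ be either $A$ or $\Ql$.
  By Proposition~\ref{pr-support}, the complex $\Phi(A'\otimes N)$ is
  supported at $x$. Its stalk there is $A'_x\otimes\Phi(N)_x$, because
  $A'$ has lisse cohomology sheaves near $x$. As $\Pp^n$ is proper, we
  obtain a distinguished triangle
  \begin{equation}\label{eq-triangle}
    \RG_c(\Pp^n-\{x\},A'\otimes g_0^*B)\longrightarrow
    \RG(\Pp^n_{\bar\eta},A'\otimes g_{\bar\eta}^*B)\longrightarrow
    A'_x\otimes\Phi(N)_x.
  \end{equation}

  Take first $A'=\Ql$. The first term is $\RG(H,B)[-2]$, since $g_0$
  makes $\Pp^n-\{x\}$ an $\Aa^1$-bundle over $H$. The second is
  isomorphic to $\RG(\Pp^n,B)$, since $g_{\bar\eta}$ is an automorphism.
  Hence
  \[
    b(\Phi(N)_x)\leq b(H,B)+b(\Pp^n,B)\leq2c(B).
  \]
  Now take $A'=A$. We have $b(A_x)=b_0(A)\leq c(A)$, so \eqref{eq-limit}
  and~\eqref{eq-triangle} give
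  \[
    b(\Pp^n_{\bar\eta},A\otimes g_{\bar\eta}^*B)
    \leq(2a_{n-1}+2)\,c(A)c(B)=a_n\,c(A)c(B).\qedhere
  \]
\end{proof}

\section{Joins and tensor products}\label{sec-join}

In this section we prove Theorem~\ref{th-main}. We begin with the
consequence that will be used most often afterwards.

\begin{cor}\label{cor-tensor}
  For all $A,B\in\Der(\Pp^n)$, one has
  $c(A\otimes B)\leq\kappa_n\,c(A)c(B)$.
\end{cor}

\begin{proof}
  For a general $d$-plane $L$, Theorem~\ref{th-main} and
  Lemma~\ref{lem-general} give
  \[
    b(L,A\otimes B)\leq\kappa_d\,c(A|_L)c(B|_L)
    \leq\kappa_n\,c(A)c(B).\qedhere
  \]
\end{proof}

Let $U\subset\Pp(V\oplus V)=\Pp^{2n+1}$ be the open set of points $[v:w]$
with $v\neq0$ and $w\neq0$. The map
\[
  \rho\colon U\longrightarrow\Pp^n\times\Pp^n,\qquad
  [v:w]\longmapsto([v],[w])
\]
is a $\Gg_m$-torsor.

\begin{defi}[Join]
  The \emph{join} $A\star B$ of $A,B\in\Der(\Pp^n)$ is the extension by
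  zero of $\rho^*(A\boxtimes B)$ to $\Pp^{2n+1}$.
\end{defi}

\begin{prop}\label{pr-join}
  One has $c(A\star B)\leq2a_n\,c(A)c(B)$.
\end{prop}

\begin{proof}
  Put $J=A\star B$. We bound $b_d(J)$ for $0\leq d\leq2n+1$.

  Suppose that $d\leq n$, and let $E=k^{d+1}$. A general $d$-plane has
  the form
  \[
    L(\alpha,\beta)=\{[\alpha e:\beta e]\mid e\in E-\{0\}\}
  \]
  for two injective linear maps $\alpha,\beta\colon E\to V$. Choose them
  general, so that $L(\alpha,\beta)$ lies in $U_d(J)$ and
  Lemma~\ref{lem-general} applies to their images, for $A$ and $B$
  respectively. For general $\gamma\in\GL(E)$, the plane
  $L(\alpha,\beta\gamma)$ also lies in $U_d(J)$, and
  Proposition~\ref{pr-translate} gives
  \[
    b_d(J)=b(\Pp(E),\alpha^*A\otimes\gamma^*\beta^*B)\leq a_d\,c(A)c(B).
  \]

  Suppose that $d>n$, and let $E=k^{2n+1-d}$, so that $\dim E\leq n$. A
  general $d$-plane has the form
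  \[
    L(\alpha,\beta)=\{[v:w]\mid\alpha v=\beta w\}
  \]
  for two surjective linear maps $\alpha,\beta\colon V\to E$. Choose them
  general, so that $L(\alpha,\beta)$ lies in $U_d(J)$ and
  Lemma~\ref{lem-general} applies to $P=\Pp(\ker\alpha)$ for $A$ and to
  $Q=\Pp(\ker\beta)$ for $B$. For general $\gamma\in\GL(E)$, we have
  $b_d(J)=b(L(\gamma\alpha,\beta)\cap U,J)$. We cut
  $L(\gamma\alpha,\beta)\cap U$ into two pieces.

  The closed piece where $\alpha v=0$ is $\rho^{-1}(P\times Q)$. The
  complex $\rho_!\Ql$ has two non-zero cohomology sheaves, both constant
  of rank one. So this piece contributes at most
  \[
    2b(P,A)b(Q,B)\leq2c(A)c(B).
  \]
  If $E=0$, there is nothing else. Otherwise, $\rho$ maps the open piece
  where $\alpha v\neq0$ isomorphically onto the fibre product of
  $\gamma\alpha\colon\Pp^n-P\to\Pp(E)$ and $\beta\colon\Pp^n-Q\to\Pp(E)$,
  because the equation $\gamma\alpha v=\beta w$ fixes the relative
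  scaling of $v$ and $w$. By the K\"unneth formula,
  Proposition~\ref{pr-translate} and Lemma~\ref{lem-general}, this piece
  contributes
  \[
    b(\Pp(E),\alpha_!A\otimes\gamma^*\beta_!B)
    \leq a_{n-1}\,c(\alpha_!A)c(\beta_!B)\leq4a_{n-1}\,c(A)c(B).
  \]
  We conclude by excision, since $4a_{n-1}+2\leq2a_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
  The points $[v:v]$ form an $n$-plane $\Delta$ in $\Pp^{2n+1}$, and the
  restriction of $A\star B$ to $\Delta\simeq\Pp^n$ is $A\otimes B$. By
  Propositions~\ref{pr-special} and~\ref{pr-join},
  \[
    b(\Pp^n,A\otimes B)\leq2^n\,8^{n+1}\,c(A\star B)
    \leq2^n\,8^{n+1}\cdot6\cdot2^n\,c(A)c(B)=\kappa_n\,c(A)c(B).\qedhere
  \]
\end{proof}

\section{Operations on quasi-projective varieties}\label{sec-six}

It remains to deduce the general form of Theorem~\ref{th-affine}, namely
\cite[Th.\,6.8 and Th.\,6.17]{qst}.

\subsection{The six operations}

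Let $u\colon X\to\Pp^n$ and $v\colon Y\to\Pp^m$ be locally closed
immersions, and let $f\colon X\to Y$ be a morphism. For linear subspaces
$L\subset\Pp^n$ and $L'\subset\Pp^m$, let $\delta_L$ and $\delta'_{L'}$
be the constant sheaves $\Ql$ on the closed subsets $u^{-1}(L)$ and
$(vf)^{-1}(L')$, extended by zero to~$X$.

\begin{defi}[Complexity relative to an embedding]\label{def-cu}
  For $A\in\Der(X)$, put $c_u(A)=c(u_!A)$, and put $c(u)=c_u(\Ql)$. Let
  $c_{u,v}(f)$ be the maximum, over all pairs of dimensions, of the value
  of $b(X,\delta_L\otimes\delta'_{L'})$ at a general pair $(L,L')$.
\end{defi}

By constructibility, this value is well defined and is also the value at
a geometric generic pair, so we recover
\cite[Def.\,6.3, 6.5 and 6.6]{qst}. We write
$A\otimes_!B=\dual(\dual A\otimes\dual B)$.

\begin{theo}\label{th-six}
  Put $\kappa=\kappa_{\max(n,m)}$. For $A,B\in\Der(X)$ and
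  $C\in\Der(Y)$, one has
  \begin{align}
    c_u(A\otimes B)&\leq\kappa\,c_u(A)c_u(B),\label{eq-tensor}\\
    c_u(\dual A)&\leq\kappa\,c(u)c_u(A),\label{eq-dual}\\
    c_u(\rhom(A,B)),\ c_u(A\otimes_!B)
      &\leq\kappa^2c(u)c_u(A)c_u(B),\label{eq-hom}\\
    c_u(f^*C)&\leq\kappa\,c_{u,v}(f)c_v(C),\label{eq-pull}\\
    c_v(f_!A)&\leq\kappa\,c_{u,v}(f)c_u(A),\label{eq-push}\\
    c_u(f^!C)&\leq\kappa^3c(u)c(v)c_{u,v}(f)c_v(C),\label{eq-pull2}\\
    c_v(f_*A)&\leq\kappa^3c(u)c(v)c_{u,v}(f)c_u(A).\label{eq-push2}
  \end{align}
\end{theo}

\begin{proof}
  Since $u_!(A\otimes B)=u_!A\otimes u_!B$, the
  estimate~\eqref{eq-tensor} is Corollary~\ref{cor-tensor}.

  Let $M\in\Der(\Pp^n)$. From $u_!u^*M=u_!\Ql\otimes M$ we get in the
  same way
  \begin{equation}\label{eq-restrict}
    c_u(u^*M)\leq\kappa_n\,c(u)c(M).
  \end{equation}
  Moreover $c(\dual M)=c(M)$. Indeed, $R_d$ is a smooth pullback followed
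  by a proper direct image, so $R_d(\dual M)$ is a shift of
  $\dual R_d(M)$, and the generic stalks of $R_d(\dual M)$ and $R_d(M)$
  are dual up to a shift. Now $u^*$ commutes with duality on complexes
  supported on the closure of $X$, because $X$ is open in its closure.
  Therefore
  \begin{gather*}
    \dual A=u^*\dual(u_!A),\qquad
    \rhom(A,B)=u^*\dual\bigl(u_!A\otimes\dual(u_!B)\bigr),\\
    A\otimes_!B=u^*\dual\bigl(\dual(u_!A)\otimes\dual(u_!B)\bigr).
  \end{gather*}
  With~\eqref{eq-restrict} and Corollary~\ref{cor-tensor}, this proves
  \eqref{eq-dual} and~\eqref{eq-hom}.

  Next, we have
  \[
    b(L',v_!f_!\delta_L)=b(X,\delta_L\otimes\delta'_{L'})
    =b(L,u_!\delta'_{L'}).
  \]
  A dense open subset of a product of two Grassmannians meets a general
  fibre of either projection in a dense open subset. Hence
  $c(v_!f_!\delta_L)\leq c_{u,v}(f)$ for general $L$ of any dimension,
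  and $c(u_!\delta'_{L'})\leq c_{u,v}(f)$ for general $L'$ of any
  dimension. For such $L$ and $L'$, the projection formula and
  Theorem~\ref{th-main} give
  \begin{align*}
    b(L,u_!f^*C)&=b(\Pp^m,v_!f_!\delta_L\otimes v_!C)
      \leq\kappa\,c_{u,v}(f)c_v(C),\\
    b(L',v_!f_!A)&=b(\Pp^n,u_!\delta'_{L'}\otimes u_!A)
      \leq\kappa\,c_{u,v}(f)c_u(A).
  \end{align*}
  This proves \eqref{eq-pull} and~\eqref{eq-push}. Finally,
  \eqref{eq-pull2} and~\eqref{eq-push2} follow from these
  and~\eqref{eq-dual}, since $f^!=\dual f^*\dual$ and
  $f_*=\dual f_!\dual$.
\end{proof}

\subsection{Nearby and vanishing cycles}

Let $S=\Spec\mcO$ be a strictly henselian trait on which $\ell$ is
invertible, with closed point $\sigma$ and generic point $\eta$. Let
$u\colon X\to\Pp^n_S$ be a locally closed immersion.

\begin{theo}\label{th-nearby}
  For every $A\in\Der(X)$, one has
  \begin{align*}
    c_{u_\sigma}(\Psi A)&\leq\kappa_n\,c(u_\sigma)c_{u_\eta}(A_\eta),\\
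    c_{u_\sigma}(\Phi A)&\leq\kappa_n\,c(u_\sigma)c_{u_\eta}(A_\eta)
      +c_{u_\sigma}(A_\sigma).
  \end{align*}
\end{theo}

\begin{proof}
  The second estimate follows from the first and the distinguished
  triangle $A_\sigma\to\Psi A\to\Phi A$. Put $M=u_!A$. Nearby cycles
  commute with proper direct images and smooth pullbacks, so
  $\Psi A=u_\sigma^*\Psi M$. By~\eqref{eq-restrict}, it is enough to show
  that $b_d(\Psi M)\leq b_d(M_\eta)$ for all $d$. For the same reason,
  $R_d(\Psi M)=\Psi K$, where $K=R_d(M)$ is formed on the Grassmannian
  over~$S$. So we must compare the generic stalks of $\Psi K$ and
  of~$K_\eta$. We do this with an argument that goes back to Deligne
  \cite[Th.\,finitude, \S3]{sga4h}.

  Let $\mcO'$ be the strict henselization of $\Gr_{d,S}$ at a geometric
  generic point $\xi$ of the special fibre. It is a discrete valuation
  ring, and a uniformizer $\varpi$ of $\mcO$ is also one of $\mcO'$. Let
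  $F^s$ be a separable closure of the fraction field $F$ of $\mcO$, and
  put $F'=\mcO'\otimes_{\mcO}F^s$. Then
  $(\Psi K)_\xi=\RG(\Spec F',K)$.

  If $\mcO_1$ is the integral closure of $\mcO$ in a finite subextension
  of $F^s/F$, then $\mcO'\otimes_{\mcO}\mcO_1$ is the corresponding
  strict henselization of the Grassmannian over $\mcO_1$, and so is again
  a discrete valuation ring. Thus $F'$ is a field, algebraic over the
  fraction field of $\mcO'$. Let $p$ be the residual characteristic
  exponent. The field $F'$ contains all roots of $\varpi$ of order prime
  to $p$, and hence the maximal tame extension of that fraction field.
  Its absolute Galois group $G$ is therefore a pro-$p$ group. As
  $p\neq\ell$, the higher cohomology of $G$ vanishes, and
  $\mcH^i(\Psi K)_\xi$ is the space of $G$-invariants in the geometric
  generic stalk of $\mcH^i(K_\eta)$. Summing dimensions over $i$ gives
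  $b_d(\Psi M)\leq b_d(M_\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-affine}]
  Let $u$ and $v$ be the standard embeddings of $\Aa^n$ and $\Aa^m$, so
  that $c(f)=c_{u,v}(f)$. A general $d$-plane meets affine space in a
  copy of $\Aa^d$, whence $c(u)=c(v)=1$. The result is now a special case
  of Theorems~\ref{th-six} and~\ref{th-nearby}.
\end{proof}

\end{document}
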